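\documentclass[aip,amsmath,amssymb,cha]{revtex4-1}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\eps}{\varepsilon}
\newcommand{\HH}{\mathrm{HH}}

\begin{document}

\title{On resonances of the splay state and chaos with two zero Lyapunov exponents in a system of five biharmonically coupled phase oscillators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Grines, Kazakov and Sataev observed numerically that chaotic attractors of five identical phase oscillators with biharmonic coupling have an additional Lyapunov exponent indistinguishable from zero. They attributed it to a nearby periodic orbit with multipliers $(1,1,1)$. We prove, without computer assistance, that the system has chaotic invariant sets of this kind, and that they are born at the $1:3$ and $1:2$ resonant double Hopf bifurcations of the splay state. Each resonant point is the vertex of an open cone of parameters in which the largest exponent is of order $\rho$, the distance to the vertex, while the additional exponent is at most $e^{-c/\rho}$. For a set of parameters of full density at the vertex, there is a subset of positive entropy on which two exponents vanish exactly. At the $1:2$ resonance the chaotic set lies in an attractor and carries almost all of its entropy.
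\end{abstract}

\maketitle

\begin{quotation}
A chaotic orbit of an autonomous system has a zero Lyapunov exponent because it can be shifted in time. A second zero exponent usually signals a conserved quantity or a continuous symmetry. The equations for the phase differences of five biharmonically coupled oscillators have no evident structure of this sort, yet simulations show the second zero. We find that near certain resonances of the evenly spaced configuration these equations acquire a circle symmetry, which is broken only by exponentially small terms. We prove that the motion modulo this symmetry can be chaotic, and we estimate the effect of the symmetry breaking on the exponents. One of the resonances lies next to the parameter region in which the phenomenon was discovered.
\end{quotation}

\section*{Introduction}

Identical, globally coupled phase oscillators are among the simplest models of collective behaviour. With one harmonic in the coupling function, the dynamics are constrained by many constants of motion \cite{WS}. With more harmonics, chaos has been found numerically for five \cite{AOWT} and for four \cite{Bick,AGO} oscillators. Karatetskaia, Kazakov, Safonov and Turaev \cite{KKST} proved that four oscillators can have Lorenz-like attractors. Their conditions cannot be met with only the first three harmonics, and their phase space is three-dimensional, so the question of an additional zero exponent does not arise there.

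For five oscillators with two harmonics, Grines, Kazakov and Sataev \cite{GKS17,GKS} found discrete Shilnikov attractors whose computed Lyapunov spectrum has the signs $(+,0,0,-)$. Similar spectra have been seen in other systems \cite{GOST,BSV,SKKS}. The explanation in Ref.~\cite{GKS}, in the spirit of Ref.~\cite{GOST}, is that the Poincar\'e map is close to the time shift of a flow because a periodic orbit has multipliers close to $(1,1,1)$. Three questions remain open. The chaos itself is known only from numerics. The codimension-three point is inferred from the multipliers $(1,1,0.947)$ but is not located. Finally, there is no estimate of the additional exponent, and closeness to a time shift does not give one by itself, since Lyapunov exponents need not depend continuously on the map.

Here we prove that this system is chaotic, give the organizing bifurcations explicitly, and show that the additional exponent on the chaotic set is exponentially small. On a chaotic subset it is exactly zero for most parameters. The results concern invariant sets and all their ergodic measures. We do not prove that Lebesgue-typical orbits are chaotic.

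In Section~\ref{s1} we introduce coordinates and state the theorem. In Section~\ref{s2} we derive two three-dimensional reduced flows and show how their chaotic sets produce the additional exponent. In Section~\ref{s3} we prove that both flows are chaotic. Section~\ref{s4} compares the result with the observations of Ref.~\cite{GKS}.

\section{Main equations and the main result}\label{s1}

We consider the system
\begin{equation}\label{main}
\dot\theta_n=\omega+\frac15\sum_{m=1}^5 g(\theta_n-\theta_m),\qquad
g(\theta)=-\sin(\theta+\alpha)+r\sin(2\theta+\beta),
\end{equation}
$n=1,\dots,5$, modulo a common shift of the phases. This is the four-dimensional system of Refs.~\cite{AOWT,GKS}. Its Lyapunov exponents are denoted by $\Lambda_1\ge\dots\ge\Lambda_4$.

We work near the splay state $\theta_n=2\pi n/5$ and remove the common shift by keeping $\sum\theta_n=6\pi$. Put
\[
Z_k=\frac15\sum_n e^{-ik\theta_n},\qquad \lambda_1=\tfrac12e^{i\alpha},\qquad \lambda_2=-re^{i\beta}.
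\]
The coupling term in \eqref{main} is $-\mathrm{Im}(2\lambda_1Z_1e^{i\theta_n}+\lambda_2Z_2e^{2i\theta_n})$. Its mean over $n$ is $-\Omega$, where $\Omega=2\,\mathrm{Im}\lambda_1|Z_1|^2+\mathrm{Im}\lambda_2|Z_2|^2$. Therefore
\begin{equation}\label{Z}
\dot Z_k=k(\lambda_1Z_1Z_{k-1}-\bar\lambda_1\bar Z_1Z_{k+1})
+\tfrac k2(\lambda_2Z_2Z_{k-2}-\bar\lambda_2\bar Z_2Z_{k+2})-ik\Omega Z_k .
\end{equation}
The pair $(Z_1,Z_2)$ is an analytic chart centred at the splay state. The elementary symmetric polynomials of the $e^{-i\theta_n}$ satisfy $e_5=1$, $e_4=\bar e_1$, $e_3=\bar e_2$. Newton's identities then give
\begin{equation}\label{Newton}
\begin{aligned}
Z_3&=-\tfrac32\bar Z_2+\tfrac{15}2(Z_1Z_2+\bar Z_1^2)+O(|Z|^3),\\
Z_4&=-4\bar Z_1-10Z_1\bar Z_2+\tfrac52Z_2^2+O(|Z|^3).
\end{aligned}
\end{equation}
The eigenvalues of the splay state are $\lambda_1,\lambda_2$ and their conjugates. At $\alpha=\pi/2$, $\beta=-\pi/2$ they equal $\pm i/2$ and $\pm ir$. Thus there are double Hopf bifurcations with resonances $1:3$ and $1:2$ at the following values of $(r,\alpha,\beta)$:
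\[
\HH_3=(1/6,\ \pi/2,\ -\pi/2),\qquad \HH_2=(1,\ \pi/2,\ -\pi/2).
\]

\begin{theorem}
For each $k\in\{2,3\}$ there are constants $c,\rho_0>0$ and a nonempty open set $\mathcal N_k$ of vectors $\nu=(\nu_r,\nu_\alpha,\nu_\beta)$, with $\nu_r>0$, $\nu_\alpha>0$, $\nu_\beta<0$, such that for
\[
(r,\alpha,\beta)=\HH_k+\rho\nu,\qquad \nu\in\mathcal N_k,\quad 0<\rho<\rho_0,
\]
system \eqref{main} has a compact invariant set $K$ without equilibria with the following properties.

(a) $K$ has positive topological entropy, and every ergodic measure on $K$ satisfies
\[
\Lambda_1\ge c\rho,\qquad |\Lambda_2|+|\Lambda_3|\le e^{-c/\rho},\qquad \Lambda_4\le-c\rho .
\]

(b) For each $\nu\in\mathcal N_k$ and all $\rho$ in a set of Lebesgue density one at $\rho=0$, the set $K$ contains a compact invariant set of positive topological entropy on which every ergodic measure has $\Lambda_2=\Lambda_3=0$.

(c) For $k=2$, the set $K$ lies in the maximal attractor $\mathcal A$ of an absorbing domain with a global cross-section. Given $\kappa>0$, one can choose $\mathcal N_2,c,\rho_0$ and $K$ so that the topological entropies of the Poincar\'e map on $K$ and on $\mathcal A$ differ by less than $\kappa$.
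\end{theorem}

\section{Resonant double Hopf bifurcations and the additional Lyapunov exponent}\label{s2}

\subsection{Normal forms}

For $\lambda_j=i\omega_j$, equations \eqref{Z} and \eqref{Newton} give, up to terms of order four,
\begin{align*}
-i\dot Z_1={}&\omega_1Z_1+(\omega_1+\tfrac12\omega_2)\bar Z_1Z_2-\tfrac34\omega_2\bar Z_2^2
+\tfrac{15}4\omega_2(Z_1|Z_2|^2+\bar Z_1^2\bar Z_2)-\Omega Z_1,\\
-i\dot Z_2={}&\omega_2Z_2+2\omega_1Z_1^2-(3\omega_1+4\omega_2)\bar Z_1\bar Z_2
+15\omega_1(|Z_1|^2Z_2+\bar Z_1^3)\\
&+\omega_2(\tfrac52|Z_2|^2Z_2-10Z_1\bar Z_2^2)-2\Omega Z_2 .
\end{align*}
Let $r_0$ be the resonant value of $r$, and put $\mu_1=-\nu_\alpha/2$, $\mu_2=-r_0\nu_\beta$. At $\HH_k+\rho\nu$ we have $\lambda_1=i/2+\rho\mu_1$ and $\lambda_2=ir_0+\rho(\mu_2+i\nu_r)$, up to $O(\rho^2)$. We use the slow time $\rho t$.

Near $\HH_2$ put $Z_1=\rho U$, $iZ_2=\rho V$. Averaging over the linear rotation leaves
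\begin{equation}\label{nf2}
U'=\mu_1U+\bar UV,\qquad V'=(\mu_2+i\nu_r)V-U^2 .
\end{equation}

At $\HH_3$ we have $(\omega_1,\omega_2)=\frac16(3,1)$, and the quadratic terms are removed by
\[
Z_1=U-\tfrac7{10}\bar UV+\tfrac3{20}\bar V^2,\qquad
Z_2=V+\tfrac65U^2+\tfrac{13}5\bar U\bar V .
\]
Apart from the common factor $i/6$, the resonant cubic terms have the coefficients
\[
\begin{array}{lll}
|U|^2U:\ \frac{21}5-6,& |V|^2U:\ -\frac{49}{20}-\frac{39}{10}+\frac{15}4-1,\quad& V^3:\ \frac{21}{40},\\[3pt]
|U|^2V:\ -\frac{42}5-\frac{169}5+45-12,\quad& |V|^2V:\ -\frac{39}{20}+\frac52-2,& U\bar V^2:\ \frac95+\frac{91}{10}-10 .
\end{array}
\]
After scaling $U,V$ by $\sqrt{6\rho}$ and averaging, we obtain
\begin{equation}\label{nf3}
\begin{aligned}
U'&=\mu_1U-i(\tfrac95|U|^2+\tfrac{18}5|V|^2)U+\tfrac{21}{40}iV^3,\\
V'&=(\mu_2+i\nu_r)V-i(\tfrac{46}5|U|^2+\tfrac{29}{20}|V|^2)V+\tfrac9{10}iU\bar V^2 .
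\end{aligned}
\end{equation}

Both normal forms have a circle symmetry. For \eqref{nf2} put $\varphi=\arg U$, $Y=(|U|,Ve^{-2i\varphi})$ and $\omega_0=1/2$. For \eqref{nf3} put $\varphi=\arg V$, $Y=(|V|,Ue^{-3i\varphi})$ and $\omega_0=1/6$. On compact sets where $\varphi$ is defined, the exact system \eqref{main} becomes
\begin{equation}\label{std}
\dot Y=\rho f_1(Y,\varphi;\nu,\sqrt\rho),\qquad
\dot\varphi=\omega_0+\rho f_2(Y,\varphi;\nu,\sqrt\rho),
\end{equation}
with analytic $f_1,f_2$. Let $F(Y;\nu)$ be the average of $f_1$ over $\varphi$ at $\rho=0$. The three-dimensional system $Y'=F$ is the quotient of the normal form by its symmetry. We call it the \emph{reduced flow}.

\begin{proposition}\label{p1}
Suppose that for $\nu=\nu_0$ a return map $P$ of the reduced flow has a compact invariant set of topological entropy $h>0$. Then statements (a) and (b) hold for $\nu$ in a neighbourhood of $\nu_0$. For any $\kappa>0$, the choices can be made so that the entropy of $K$ per return exceeds $h-\kappa$.
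\end{proposition}

The rest of this section is the proof. The letters $c,C$ denote positive constants that may change from line to line.

\subsection{Separation of the phase}

Write $\rho=\sigma/n$, where $n$ is a large power of two and $\sigma\in[1,2]$. Regard $\nu$ and $\sigma$ as further slow variables with zero velocity. Neishtadt's theorem \cite{Nei} applies to systems with one fast phase whose perturbation is analytic and $O(1/n)$ on a fixed complex neighbourhood. It gives an analytic change of variables, $O(1/n)$-close to the identity, after which the dependence on the phase is $O(e^{-cn})$. In slow time, \eqref{std} becomes
\begin{equation}\label{avg}
Y'=F_n(Y)+O(e^{-cn}),\qquad \varphi'=\omega_0/\rho+G_n(Y)+O(e^{-cn}).
\end{equation}
Here $F_n\to F$, the $G_n$ are bounded, and all estimates hold on a fixed complex neighbourhood. In particular, the Poincar\'e map on $\varphi=0$ is exponentially close to the time-$2\pi$ map of the field $\rho F_n/(\omega_0+\rho G_n)$.

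To obtain a regular limit, pass to the $n$-fold cover $\varphi=ns$, $s\in S^1$. By Cauchy's estimates, the derivatives of order $l$ of the remainders are $O(n^le^{-cn})$. Hence the lifted system converges in $C^\infty$, jointly in $(Y,s,\nu,\sigma)$, to
\[
Y'=F(Y;\nu),\qquad s'=\omega_0/\sigma .
\]
Its return map $\mathcal P_n$ converges to
\begin{equation}\label{lim}
\mathcal P_\infty(Y,s)=\bigl(P(Y),\ s+\omega_0\tau(Y)/\sigma\bigr),
\end{equation}
where $\tau$ is the return time of the reduced flow. Moreover, $\mathcal P_n$ is $O(e^{-cn})$-close in $C^1$ to a map that commutes with shifts of $s$. A finite cover changes neither entropies nor exponents, so we work on the cover.

\subsection{The exponential bound}

By Katok's theorem for smooth surface diffeomorphisms \cite{Katok}, every neighbourhood of the given invariant set contains a hyperbolic set of entropy greater than $h-\kappa>0$. It can be taken to be the orbit of a locally maximal set $\mathcal B$ on which an iterate $P^m$ is conjugate to a full shift.

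The map \eqref{lim} is isometric along the circles, so $\mathcal B\times S^1$ is a normally hyperbolic lamination of every order. Such a lamination persists \cite{HPS,Gor}. Precisely, for large $n$, for $\nu$ near $\nu_0$ and all $\sigma\in[1,2]$, the map $\mathcal F=\mathcal P_n^m$ has a compact invariant set $\mathcal L$ with these properties.
\begin{itemize}
\item $\mathcal L$ is a disjoint union of circles $\Gamma_{\mathbf a}$, indexed by the symbolic sequences $\mathbf a=(a_i)$, and $\mathcal F$ shifts the index. The circles depend $C^1$-continuously on $\mathbf a$.
\item There is a H\"older splitting $E^u\oplus E^c\oplus E^s$, with $E^c$ tangent to the circles. The expansion of $E^u$ and the contraction of $E^s$ are uniform in $n$.
\item If $\mathbf a$ and $\mathbf a'$ agree for $i\ge0$, each point of $\Gamma_{\mathbf a}$ has a unique partner in $\Gamma_{\mathbf a'}$ whose orbit is $C\lambda^{|i|}$-close at all times $i\ge0$, with $\lambda<1$. The same holds with $i<0$ in place of $i\ge0$. The partner depends continuously on the point and on $\mathbf a'$.
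\end{itemize}
The last property describes the strong stable and unstable holonomies. It allows us to \emph{replace the past} or \emph{replace the future} of a point.

Let $K$ be the projection of the union of the flow orbits through $\mathcal L$. It has the required entropy. Along an orbit in $\mathcal L$, in the coordinates $(Y,s)$,
\[
D\mathcal F=\begin{pmatrix}A_i&u_i\\ b_i&1+v_i\end{pmatrix},\qquad |u_i|+|v_i|\le Ce^{-cn},\quad |b_i|\le C .
\]
The matrices $A_i$ satisfy the hyperbolic cone conditions of $\mathcal B$. So the operator $(e_i)\mapsto(e_{i+1}-A_ie_i)$ has a uniformly bounded inverse on bounded sequences. By the contraction principle, the equation
\[
e_{i+1}-A_ie_i=u_i-(v_i+b_ie_i)e_{i+1}
\]
has a solution of size $O(e^{-cn})$. For this solution,
\[
D\mathcal F\,(e_i,1)=(1+v_i+b_ie_i)\,(e_{i+1},1).
\]
These vectors span $E^c$, and the central exponent of $\mathcal F$ is $O(e^{-cn})$. The return time of \eqref{main} is of order $1/\rho$, and the flow direction contributes a zero exponent. This proves (a).

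\subsection{The exact zero}

We construct orbits along which the central derivative stays bounded, by alternating central expansion and contraction. This idea is due to Bochi, Bonatti and D\'iaz \cite{BBD}; see also the earlier construction of nonhyperbolic measures in Ref.~\cite{GIKN}. We cannot compute the remainders in \eqref{avg}, so we give a version that needs no nondegeneracy condition on them.

\emph{Step 1: one circle carries an irrational rotation.} Fix $\nu$, and let $\Gamma_0$ be the circle whose symbols are all $0$. Parametrize $\sigma\in[1,2]$ by the rotation number $t=\mathrm{const}/\sigma$ of the limit map on this circle. By normal hyperbolicity, the family $\mathcal F|_{\Gamma_0}$ converges to the family of rotations by $t$ in every fixed $C^l$ norm. Let $\varrho_n(t)$ be its rotation number.

Fix $\delta>0$, and let $E_n$ be the set of $t$ such that $|\varrho_n(t)-k_1/k_2|\ge\delta k_2^{-3}$ for all fractions $k_1/k_2$. The local conjugacy theorem \cite{Her} states that a circle map with such a rotation number, if $C^l$-close enough to a rotation with $l$ large, is $C^2$-conjugate to a rotation. The conjugacy tends to the identity in $C^1$ as the perturbation tends to zero.

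Comparing nearby maps in the linearizing coordinate shows that $\varrho_n|_{E_n}$ is Lipschitz with constant $1+o(1)$. Since $\varrho_n$ is continuous and converges to the identity, $\varrho_n(E_n)$ covers the $t$-interval up to measure $O(\delta)+o(1)$. Hence the complement of $E_n$ has measure $O(\delta)+o(1)$. (This is Herman's argument \cite{Her}.) As $\delta$ is arbitrary, $\mathcal F|_{\Gamma_0}$ is $C^2$-conjugate to an irrational rotation for a set of $\rho$ of density one at zero. Fix such a $\rho$.

\emph{Step 2: a dichotomy.} Choose a $C^1$ metric in which $\mathcal F|_{\Gamma_0}$ is an isometry, and put $f=\log\|D\mathcal F|_{E^c}\|$. This function is H\"older and vanishes on $\Gamma_0$. After adjusting $\lambda<1$, the holonomies give two estimates.
\begin{itemize}
\item[(i)] The sum of $|f|$ over a run of zeros, with $N$ terms omitted at each end, is $O(\lambda^N)$, whatever the length of the run.
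\item[(ii)] Replacing the future from some moment on changes any sum of $f$ over earlier times by $O(1)$. The symmetric statement holds for the past.
\end{itemize}

Let $\mathbf a$ have finitely many nonzero symbols. On $\Gamma_{\mathbf a}$ define the continuous functions
\[
S_+=\sum_{i\ge0}f\circ\mathcal F^i,\qquad S_-=\sum_{i<0}f\circ\mathcal F^i,\qquad S=S_++S_- .
\]
The lengths of both the forward and the backward images of $\Gamma_{\mathbf a}$ tend to the length of $\Gamma_0$. Therefore $\int e^{S_+}=\int e^{-S_-}$ over $\Gamma_{\mathbf a}$. It follows that $S$ either vanishes identically or takes both signs.

Suppose that $S\equiv0$ for all such $\mathbf a$. Given any finite orbit segment in $\mathcal L$, replace its past and future by zeros. By (i) and (ii), the sum of $f$ over the segment is $O(1)$. In this case (b) holds for all of $K$.

\emph{Step 3: keeping the sums bounded.} Otherwise there are $c_0>0$, a word $w$ with a nonzero symbol, and two orbits with itinerary $0^\infty w0^\infty$ on which $S>4c_0$ and $S<-4c_0$. Choose $N$ so that the bound in (i) is less than $c_0/2$, and put $W=0^Nw0^N$. The sums over the block $W$ along these orbits are greater than $3c_0$ and less than $-3c_0$. Take the points of the two orbits at the start of the block and replace their futures by zeros. This gives points $y^\pm\in\Gamma_0$.

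By continuity of the holonomy, there are neighbourhoods $\mathcal U^\pm$ of $y^\pm$ in $\mathcal L$ and an integer $L$ with the following property. If the future of a point of $\mathcal U^\pm$ is replaced by any sequence starting with $W0^L$, then the sum over $W$ has sign $\pm$ and modulus greater than $2c_0$. Since $\mathcal F|_{\Gamma_0}$ is minimal, there is $L'$ such that every point with zero future visits each of $\mathcal U^\pm$ at least twice between the times $L$ and $L'$.

Start on $\Gamma_0$ and insert blocks inductively. After each block, compute the sum of $f$ accumulated since time zero. If it is nonnegative, wait for a visit to $\mathcal U^-$, and otherwise for a visit to $\mathcal U^+$. At one of the two available times, replace the future by $W0^\infty$. The initial points converge.

On the limit orbit, each accumulated sum differs from the value used in the decision by $O(1)$, by (ii). Each waiting period together with its block contributes a bounded amount of the intended sign, by (i). Hence all sums of $f$ along the limit orbit are bounded by a constant independent of the choices.

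The points whose orbits obey this bound form a compact invariant set, on which the central exponent is zero. The two choices at each step produce at least $2^l$ words of length $l(L'+|W|)$, so its entropy is positive. This proves (b) and Proposition~\ref{p1}.

\section{Existence of chaotic dynamics in the reduced flows}\label{s3}

We use the following form of the topological horseshoe \cite{KY}. Say that a path \emph{crosses} a rectangle $Q$ if it lies in $Q$ and joins two designated opposite sides. Let a continuous map be defined on disjoint compact sets $Q_1,Q_2\subset Q$. Suppose that every crossing path has a subpath in each $Q_i$ whose image crosses $Q$. Then nested subpaths realize every itinerary, so the map has a compact invariant set of positive entropy.

\subsection{The resonance $1:3$}

\begin{proposition}\label{p2}
For some $\mu_1<0<\mu_2$ and $\nu_r>0$, a return map of the reduced flow of \eqref{nf3} has a compact invariant set of positive entropy.
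\end{proposition}

The proof uses one- and two-pulse returns to a curve of saddles, as in the theory of slowly varying oscillators \cite{WH,CKT}.

\emph{Step 1: a perturbed Hamiltonian system.} Put
\begin{gather*}
I=\tfrac9{10}|U|^2+\tfrac{21}{40}|V|^2,\qquad j=\tfrac9{10}|U|^2/I,\qquad \psi=\arg U-3\arg V,\\
\Delta=\frac{3\nu_r}{I},\qquad p=\frac{\mu_2}{\mu_2-\mu_1},\qquad \eps=\frac{2(\mu_2-\mu_1)}{3\nu_r}.
\end{gather*}
Any $p\in(0,1)$ and $\eps>0$ can be obtained with the required signs. After dividing the vector field by $I$, the reduced flow is
\begin{equation}\label{red3}
j'=-H_\psi-\eps\Delta j(1-j),\qquad \psi'=H_j,\qquad \Delta'=\eps\Delta^2(j-p),
\end{equation}
where
\[
H=(\tfrac{10}7-\Delta)j+Bj^2+Dq(j)\cos\psi,\quad q=\sqrt{j(1-j)^3},\quad B=\tfrac{286}{21},\quad D=\sqrt{\tfrac{48}7}.
\]
The singularity at $j=0$ is only that of polar coordinates.

Let $\eps=0$. The point $(j_0,0)$ is an equilibrium when $\Delta=\frac{10}7+2Bj_0+Dq_j(j_0)$. Write $k(j_0)=2B+Dq_{jj}(j_0)$, which is both $d\Delta/dj_0$ and $H_{jj}(j_0,0)$. We have $k(1/2)=2B-D>0$ and $k(0+)=-\infty$. Let $j_f$ be the largest zero of $k$ in $(0,1/2)$. For $j_0\in(j_f,1/2]$ the equilibrium is a saddle.

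Put $H_0=H(j_0,0)$ and $u=j_0-j$. On the level $H=H_0$,
\begin{equation}\label{quartic}
(j')^2=\bigl(H(j,0)-H_0\bigr)\bigl(H_0-H(j,\pi)\bigr)=(B^2+D^2)\,u^2(u_1-u)(u+u_2),
\end{equation}
with $u_1,u_2>0$. Indeed, the middle expression is a quartic in $j$ that has a double root at $j_0$, is positive nearby, and is nonpositive at $j=0$ and $j=1$. So there is a homoclinic loop along which $u$ goes from $0$ to $u_1$ and back. Its two ends bound a sector in which $h=H-H_0$ is positive. Let $M_l=\int u^l\,dt$ along this loop.

\emph{Step 2: the splitting function.} For \eqref{red3},
\[
h'=\eps\Delta\,[-j(1-j)H_j+\Delta u(j-p)] .
\]
On $h=0$ we eliminate $\cos\psi$ and use $q_j/q=(1-4j)/(2j(1-j))$. This gives
\begin{equation}\label{W}
j(1-j)H_j=-j_0(1-j_0)k\,u+(\tfrac{153}7-\Delta)u^2 .
\end{equation}
Hence the Melnikov integral of $h'/\eps$ along the loop is
\begin{equation}\label{Theta}
\Theta=\Delta^2M_1\bigl(j_0-p+e(j_0)\bigr),\qquad
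e(j_0)=\frac1\Delta\Bigl(j_0(1-j_0)k-\frac{153}7\frac{M_2}{M_1}\Bigr).
\end{equation}
The function $e$ is analytic. We show that it changes sign.

At $j_0=1/2$ we have $H(\frac1{10},\pi)-H_0=(4B-18D)/25>0$, so $u_1<2/5$. The ratio $M_2/M_1$ is the mean of $u$ on $(0,u_1)$ with the weight $(u_1-u)^{-1/2}(u+u_2)^{-1/2}$. The first factor alone gives the mean $2u_1/3$, and the second factor is decreasing. So $M_2/M_1<4/15$. Since $(2B-D)/4>6>\frac{153}7\cdot\frac4{15}$, we get $e(1/2)>0$.

Now let $j_0\to j_f$. By \eqref{quartic}, $(B^2+D^2)u_1u_2=kDq(j_0)\to0$. The root $u_2$ stays away from zero, because the first factor in \eqref{quartic} is positive on $(j_0,1/2]$ and the second is positive on a fixed neighbourhood of $j_f$. Thus $u_1\to0$. On the small loop $\int\psi'dt=0$, and $\psi'=o(1)u$ by \eqref{W}. Therefore
\[
\int j(1-j)\psi'\,dt=\int\bigl(j(1-j)-j_0(1-j_0)\bigr)\psi'\,dt=o(M_2).
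\]
For $p=j_0$ this gives $\Theta=-\Delta^2M_2(1+o(1))$. Hence $e<0$ near $j_f$.

So $e$ has an isolated zero $j_*\in(j_f,1/2)$ at which it passes from negative to positive values. By \eqref{Theta}, at $p=j_0=j_*$ we have $\Theta=0$ and $\Theta_\Delta>0$. This simple zero continues to nearby $p$. The drift of $\Delta$ along the saddle curve at this zero, divided by $\eps$, is
\begin{equation}\label{drift}
\Delta^2(j_0-p)=-\Delta^2e(j_0),
\end{equation}
and it changes sign at $p=j_*$.

\emph{Step 3: the return map.} Near the saddle curve use Fenichel coordinates \cite{Fen}. They have any prescribed finite smoothness, also in $(\eps,p)$, and in them
\[
\xi_1'=\kappa_1\xi_1,\qquad \xi_2'=-\kappa_2\xi_2,\qquad v'=\eps\bigl(a(v;\eps,p)+O(\xi_1\xi_2)\bigr),
\]
with positive functions $\kappa_1,\kappa_2$. At $\eps=0$ we have $v=\Delta$, and $h$ is $\xi_1\xi_2$ times a positive function. Define $\hat h$ for $\eps>0$ by the same expression in $(\xi_1,\xi_2,v)$. The function $(\ln\hat h)'$ is smooth and vanishes at $\eps=0$, so it is $O(\eps)$.

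Take an exit section $\xi_1=\mathrm{const}$ and an entry section $\xi_2=\mathrm{const}$ on the loop, with coordinates $(\hat h,v)$. The map from exit to entry is smooth and is the identity at $\eps=0$. It has the form
\[
(\hat h,v)\mapsto\bigl(\hat h(1+O(\eps))+\eps\Theta_\eps(v),\ v+\eps b_\eps(\hat h,v)\bigr).
\]
The first-order terms are the integrals of $h'/\eps$ and $\Delta'/\eps$ along the loop; the $O(\eps)$ corrections in $\hat h$ and $v$ supply their tails. Thus $\Theta_\eps\to\Theta$ in $C^1$. On the loop with $p=j_0=j_*$, where the drift vanishes, $b_0=-b$ with $b=\Delta^2M_1>0$.

Let $v_\eps$ be the simple zero of $\Theta_\eps$. Since \eqref{drift} changes sign, we can choose $p=p(\eps)\to j_*$ such that $a(v_\eps;\eps,p)=\sqrt\eps$. Rescale by $v=v_\eps+\eps by$ and $\hat h=\eps^2b\,\Theta_\Delta\chi$. Uniformly on bounded sets, the map along the loop becomes
\begin{equation}\label{glob}
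(\chi,y)\mapsto(\chi+y,\ y-1)+o(1).
\end{equation}

For $\chi>0$, the passage near the saddle takes a time of order $|\ln(\eps^2\chi)|$. While $|y|\le3$ and $\chi$ is bounded, $y'=(\sqrt\eps+O(\eps))/b$. The orbit therefore stays in $|y|\le3$ for a time $O(\eps^{-1/2})$, during which $\chi$ changes by a factor $1+o(1)$. Two facts follow. If $\chi$ is bounded away from zero, the passage map is the identity up to $o(1)$. If $\chi\to0+$ with $\eps$ fixed, the orbit reaches $y=3$ before it exits.

\emph{Step 4: the horseshoe.} In the exit section take $Q=\{0\le\chi\le\frac1{10},\ -\frac12\le y\le1\}$, and consider a path in $Q$ from $y=-\frac12$ to $y=1$.

By \eqref{glob}, the value of $\chi$ at the first entry changes along the path from a negative number to at least $1-o(1)$. Take a subpath on which it runs from $0$ to $\frac1{20}$, staying between these values. On this subpath the initial $y$ is less than $\frac15$, and $y$ at entry is less than $-\frac9{10}$. At one end the orbit exits with $y<-\frac12$, and near the other end it reaches $y=3$ before exiting. So a further subpath is mapped onto a path that crosses $Q$.

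Next take a final part of the original path that starts at $y=\frac14$ and stays in $y\ge\frac14$. There the first entry has $\chi>\frac15$, and the second entry is at $(\chi+2y-1,\ y-2)+o(1)$. The first coordinate again changes from a negative number to at least $1-o(1)$. The same argument gives a subpath whose second return crosses $Q$.

Let $Q_1\subset\{y\le\frac15\}$ and $Q_2\subset\{y\ge\frac14\}$ consist of the points of $Q$ that come back to $Q$ after one and two pulses respectively, with $|y|\le3$ during the passages. They are compact, because their passage times are bounded. The horseshoe criterion applies for every small $\eps$, which proves Proposition~\ref{p2}.

\subsection{The resonance $1:2$}

System \eqref{nf2} is the wave interaction model of Vyshkind and Rabinovich \cite{VR,WFO}. Hughes and Proctor \cite{HP} derived one-dimensional maps for it by formal asymptotics at small growth rate. We need such a reduction with a uniform error estimate.

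\begin{proposition}\label{p3}
For some $\mu_1<0<\mu_2$ and $\nu_r>0$, the reduced flow of \eqref{nf2} has a transversal rectangle $Q$ whose return map sends $Q$ into its interior and has positive entropy.
\end{proposition}

Take $\mu_1=-1$, $\mu_2=\eps$ and $\nu_r=2d>0$. Put $U=\sqrt z\,e^{i\varphi}$, $V=(x+iy)e^{2i\varphi}$ and $w=y-d$. Then
\begin{equation}\label{red2}
x'=\eps x+2yw-z,\qquad w'=\eps y-2xw,\qquad z'=2(x-1)z .
\end{equation}
Orbits with $w\ge0$ enter $w>0$ and stay there. With $A^2=x^2+y^2$ we also have
\begin{equation}\label{ids}
(zw)'=(\eps-2)zw+\eps dz,\qquad |A'-\eps A|\le z .
\end{equation}

Define
\[
E(\xi)=\int_0^\xi\frac{s(s-1)}{s^2+d^2}\,ds .
\]
For $x\in(1,3)$ let $T(x)>1$ be the solution of $E(T(x))=E(|2-x|)$. The map $T$ is continuous, increases on $(1,2]$, decreases on $[2,3)$, and tends to $1$ at both ends. Fix a compact interval $J\subset(1,3)$ and put
\[
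Q=\{z=\eps^{1/3},\ x\in J,\ 0\le w\le\eps^{2/3}\}.
\]
We claim that, uniformly on $Q$ as $\eps\to0$, the first return to $\{z=\eps^{1/3},\,x>1\}$ is
\begin{equation}\label{ret}
P(x_0,w_0)=\bigl(T(x_0)+o(1),\ O(\eps)\bigr).
\end{equation}

\emph{Step 1: the burst.} While $z\ge\eps^{1/3}$ and $x,z$ are bounded, \eqref{ids} gives $w=O(\eps^{2/3})$. Hence $x'=-z(1+O(\eps^{1/3}))$, and $z+(x-1)^2$ is constant up to $o(1)$. The orbit thus stays bounded and comes back to $z=\eps^{1/3}$ with $x=2-x_0+o(1)$ and $w=o(1)$.

\emph{Step 2: the quiet phase.} Restart time at this moment. Put $\xi=|2-x_0|<1$, and define $X(s)\ge0$ by $X^2+d^2=(\xi^2+d^2)e^{2s}$. Then
\[
\int_0^s(X-1)\,ds=E(X(s))-E(\xi).
\]
This is negative for $0<s<s_*$ and positive for $s>s_*$, where $X(s_*)=T(x_0)$. Let $t_1>0$ be the first time at which $z=\eps^{1/3}$, or $\int_0^tz\,dt=\eps^{1/6}$, or $\eps t=s_*+1$.

On $[0,t_1]$, \eqref{ids} gives
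\begin{equation}\label{X}
x^2+w^2+2dw=X(\eps t)^2+o(1).
\end{equation}
The equation for $x$ then shows that $\int_0^{t_1}w\,dt=O(1)$. It also shows that $x$ can decrease only by $o(1)$ on any time window of length $\eps^{-1/2}$.

Consider such a window. At some moment in its first half $x\ge-\eps^{1/4}$, since otherwise $w'\ge\eps d+2\eps^{1/4}w$ would contradict \eqref{X}. So $x\ge-o(1)$ on the second half. At some moment there $w=O(\eps^{1/2})$, and hence $x=X+o(1)$. At the end of the window $x\ge X-o(1)$, and \eqref{X} gives the opposite bound. Thus $x(t)=X(\eps t)+o(1)$ for $\eps^{-1/2}\le t\le t_1$, and
\begin{equation}\label{lnz}
\eps\ln z(t)=2\bigl(E(X(\eps t))-E(\xi)\bigr)+o(1).
\end{equation}

Choose $0<s_1<s_2<s_*$ with $X(s_1)<1<X(s_2)$. For $\eps t\le s_1$ we have $z'\le-cz$. For $s_1\le\eps t\le s_2$ we have $z\le e^{-c/\eps}$. For $\eps t\ge s_2$ we have $z'\ge cz$. Since $z\le\eps^{1/3}$ throughout, $\int_0^{t_1}z\,dt=O(\eps^{1/3})$. This excludes the second alternative in the definition of $t_1$, and \eqref{lnz} excludes the third.

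The orbit therefore returns at $\eps t_1=s_*+o(1)$. On the last stage, whose length is of order $1/\eps$, we have $w'\le C\eps-2w$. This proves \eqref{ret}.

\emph{Step 3: the choice of $d$.} The maximum $M(d)=T(2)$ is the positive zero of $E$. It tends to infinity as $d\to0$. For $d=1$ we have $E(3)=3-\arctan3-\frac12\ln10>0$, so $M(1)<3$. Let $d_*$ be the largest $d<1$ with $M(d)=3$, and take $d$ slightly larger than $d_*$.

Since $d<1$, the weight $s/(s^2+d^2)$ decreases near $s=1$. Hence $T(x)>x$ for $x$ close to $1$. Choose $x_+\in(M,3)$, and then $x_-$ close to $1$ with $x_-<\min(T(x_-),T(x_+))$. For $J=[x_-,x_+]$ and small $\eps$, formula \eqref{ret} gives $P(Q)\subset\operatorname{int}Q$.

Let $x_1<2<x_2$ be the preimages of $2$ under $T$. They stay away from $1$ and $3$ as $d\to d_*$. Therefore
\[
T^2(x_1)=T^2(x_2)=M>x_2,\qquad T^2(2)=T(M)<x_1 .
\]
By \eqref{ret}, the horseshoe criterion applies to $P^2$ on $Q'=Q\cap\{x_1\le x\le x_2\}$. The sets $Q_1,Q_2$ are the parts of $Q'\cap P^{-2}Q'$ on the two sides of $x=2$. This proves Proposition~\ref{p3}.

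\subsection{Completion of the proof}

Fix the parameters given by Propositions~\ref{p2} and~\ref{p3}. They determine vectors $\nu_0$ with the signs stated in the theorem, and Proposition~\ref{p1} gives (a) and (b).

For $k=2$, large $n$ and $\nu$ near $\nu_0$, the map $\mathcal P_n$ sends $Q\times S^1$ into its interior. The forward orbits of this section form the absorbing domain. The limit \eqref{lim} is an isometric extension of $P|_Q$, so at $\nu_0$ it has the same entropy $h$.

Topological entropy is upper semicontinuous on $C^\infty$ self-maps of a compact manifold \cite{YN}. To apply this, embed $Q$ in a torus and precompose with a smooth map of the torus into $Q$ that is the identity near $P(Q)$. It follows that the entropy on $\mathcal A$ is less than $h+\kappa/2$ for large $n$ and $\nu$ near $\nu_0$. Proposition~\ref{p1} provides $K\subset\mathcal A$ with entropy greater than $h-\kappa/2$. This proves (c).

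\section{Discussion}\label{s4}

We have shown that the additional exponent is that of the phase of a resonant oscillation about the splay state. This phase decouples up to exponentially small terms in every direction $\nu$. Periodic orbits that come from equilibria of the reduced flow have all their multipliers equal to $1+O(\rho)$. Near a resonance, therefore, multipliers close to $(1,1,1)$ do not indicate a further degeneracy.

In fact, for $\eps\ne0$ system \eqref{red3} has no equilibrium with three zero eigenvalues. At an equilibrium, $j=p$, $H_j=0$ and $Dq\sin\psi=\gamma p(1-p)$, where $\gamma=\eps\Delta$. The characteristic polynomial $\lambda^3+c_1\lambda^2+c_2\lambda+c_3$ has the coefficients
\begin{gather*}
c_1=\gamma(1-2p),\qquad c_2=\gamma^2(\tfrac14-p^2)-H_{jj}Dq\cos\psi,\\
c_3=\gamma\Delta Dq\cos\psi+\tfrac12\gamma^3p(1-p)(1-4p).
\end{gather*}
If $c_1=0$, then $p=1/2$ and $H_{jj}>0$. Then $c_2=0$ forces $\cos\psi=0$, and $c_3=-\gamma^3/8\ne0$.

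The pathway studied in Ref.~\cite{GKS} has $\alpha=1.6$, $\beta=-1.58$ and $r\in[0.175,0.195]$. It lies within $0.05$ of $\HH_3$, in the same octant as our cone. Near $r=0.18$ one has $p\approx0.10$. Evaluating the formulas above by hand, the Andronov--Hopf condition $c_1c_2=c_3$ holds at $\cos\psi\approx0.64$ and $\eps\approx1.06$, that is, at $r\approx0.177$. The Neimark--Sacker bifurcation is reported in Ref.~\cite{GKS} at $r\approx0.1795$. This suggests that $\HH_3$ organizes the observed diagram. It is not a proof, since $\rho_0$ is not explicit and Proposition~\ref{p2} uses small $\eps$.

The attractor $\mathcal A$ may contain stable tori or periodic orbits besides $K$, in agreement with the stability windows found in Ref.~\cite{GKS}. It remains open whether the spectrum in (a) is realized by a set of initial conditions of positive volume. A proof of the homoclinic orbits to a saddle-focus seen in that paper is also still missing.

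\end{document}
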